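\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Bound states of any number of particles]{Bound states of any number of particles at a Neumann boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ interacting quantum particles in the presence of Neumann walls. On the half-line we show that every single-well pair potential which binds two particles binds any number of bosons or fermions to the endpoint, with a binding energy bounded below uniformly in $N$. We also locate the essential spectrum and, for short-range forces, prove that the discrete spectrum is finite. The proof uses a universal inequality: in every dimension, and for arbitrary masses, statistics and interactions, a Neumann wall lowers the energy of a bound cluster by an explicit amount. We deduce that attracting bosons are bound to the corner of an orthant. Finally, we show that without the single-well condition a bound triple may have no bound state on the half-line.
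\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the spectrum of $N$ identical particles on the half-line $\rz_+:=(0,\infty)$. Their Hamiltonian is
\begin{equation}\label{ham}
H_N=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+\sum_{i<j}v\big(|x_i-x_j|\big)
\end{equation}
in $L^2(\rz_+^N)$, with Neumann boundary conditions. A single particle is not bound by the endpoint. Informally, our main result says that if $v$ has one well and binds a pair, then for every $N\ge2$ the ground state is a droplet attached to the endpoint. The energy needed to detach the droplet, or any part of it, stays bounded away from zero as $N\to\infty$.

For $N=2$ the effect was established for hard-wall potentials by Kerner and M\"uhlenbruch \cite{KM}, and for general potentials by Egger, Kerner and Pankrashkin \cite{EKP}. Roos and Seiringer \cite{RS} extended it to two particles of arbitrary masses in $\rz_+^k\times\rz^{d-k}$. One motivation for these questions is the condensation of pairs in a quantum wire \cite{K}, where the pairs are treated as elementary bosons. It is then natural to ask what the boundary does to the many-particle Hamiltonian itself. We know of no earlier answer for general potentials and $N\ge3$. A new difficulty appears in this case: part of the system may stay at the wall while the rest escapes, and Theorem~\ref{thm4} shows that this can happen. Our results concern binding and localization in position space. They make no assertion about off-diagonal long-range order.

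We first fix some conventions. For a semibounded self-adjoint operator $T$, we write $T[u]$ and $T[u,w]$ for its quadratic and sesquilinear forms, $\cD[T]$ for its form domain, and $\sigma(T)$, $\ess(T)$ for its spectrum and essential spectrum. Schr\"odinger operators are defined through their forms on the $H^1$ functions of finite potential energy, which encodes the Neumann condition. A potential may take the value $+\infty$; the operator then acts in the closure of its form domain.

The particles in \eqref{ham} are either spinless bosons or fermions with $q\ge1$ spin states. We use the following assumptions on $v:\rz_+\to(-\infty,+\infty]$.
\begin{enumerate}
\item[(A)] The potential is bounded below, tends to $0$ at infinity, and has a single well: for some $r_*\ge0$ it is non-increasing on $(0,r_*)$ and non-decreasing on $(r_*,\infty)$.
\item[(B)] The operator $h$ given by
\[
h[\varphi]=\int_0^\infty\big(2|\varphi'|^2+v|\varphi|^2\big)\,\ud r,
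\]
with $\varphi\in H^1(\rz_+)$ for bosons and $\varphi\in H^1_0(\rz_+)$ for fermions, satisfies $\varepsilon_0:=\inf\sigma(h)<0$.
\item[(C)] There are $C,\kappa>0$ with $v(r)\ge-C(1+r)^{-2-\kappa}$.
\end{enumerate}
Assumptions (A) and (C) cover Lennard-Jones and Morse potentials, as well as square wells with a soft core, a hard core or no core. Assumption (B) says that a pair is bound on the line, in an even orbital state for bosons and in an odd one for fermions.

Let $w_N:=\inf\sigma(H_N)$ and $w_0:=0$. Let $e_N$ be the bottom of the spectrum of the same system on the whole line. Thus $w_1=e_1=0$.

\begin{theorem}\label{thm1}
Assume \textup{(A)} and \textup{(B)}. There are $\delta,C_0>0$, independent of $N$, such that for every $N\ge2$:
\begin{enumerate}
\item[(i)] $\ess(H_N)=[\Sigma_N,\infty)$ with $\Sigma_N=\min_{0\le k\le N-1}(w_k+e_{N-k})$;
\item[(ii)] $w_N\le\Sigma_N-\delta$, so the discrete spectrum is non-empty;
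\item[(iii)] in every ground state, the mean position of the $j$-th particle from the wall is at most $C_0j$;
\item[(iv)] if \textup{(C)} holds, the discrete spectrum is finite.
\end{enumerate}
\end{theorem}

One half of (ii), the comparison of $w_N$ with $e_N$, holds in far greater generality. Let $d\ge1$ and $I:=\{1,\dots,d\}$. For $A\subset I$ put
\[
\Omega_A:=\{x\in\rz^d:\ x^\alpha>0\text{ for }\alpha\in A\}.
\]
On $\Omega_A^N$, $N\ge2$, consider the operator
\begin{equation}\label{gen}
-\sum_{j=1}^N\mu_j\Delta_j+V(x_1,\dots,x_N),\qquad 0<\mu_-\le\mu_j\le\mu_+ .
\end{equation}
Here $V$ is any measurable function with values in $(-\infty,+\infty]$ which is invariant under simultaneous translations of all particles. We assume only that, for each $A$, its negative part is form bounded by the kinetic energy with relative bound less than one. The particles may carry spin, and any symmetry under permutations of identical particles may be imposed. Let $H_A$ be \eqref{gen} with the free motion of the centre of mass in the directions $\alpha\notin A$ removed, and let $E_A:=\inf\sigma(H_A)$. We write $H_A(N)$ and $E_A(N)$ when the number of particles matters.

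\begin{theorem}\label{thm2}
Suppose that $E_A$ is an eigenvalue of $H_A$, with normalized eigenfunction $\psi$, and let $\alpha\notin A$. Then $E_{A\cup\{\alpha\}}<E_A$. Moreover, let $\ell$ be the mean difference, in the state $\psi$, between the two smallest of the coordinates $x_1^\alpha,\dots,x_N^\alpha$. Then
\begin{equation}\label{univ}
E_{A\cup\{\alpha\}}\le E_A-\frac{\mu_-^4}{200\,\mu_+^3}\,\frac1{\ell^2}\,.
\end{equation}
\end{theorem}

Neither $V$, $N$ nor $d$ enters the constant, and by scaling no other power of $\ell$ is possible. For $N=2$ a different quantitative bound was proved in \cite{RS}. It involves the density of $\psi$ on the hyperplane $x_1^\alpha=x_2^\alpha$, which vanishes for impenetrable particles or spinless fermions on the line.

For attracting bosons we obtain binding in every dimension.

\begin{theorem}\label{thm3}
Consider spinless bosons with $\mu_j=1$ and $V=\sum_{i<j}v(x_i-x_j)$, where $v:\rz^d\to(-\infty,0]$ is bounded, even and tends to $0$ at infinity. Suppose that $E_\emptyset(N)<0$. Then $E_A(N)$ is a discrete eigenvalue of $H_A(N)$ for every $A$, and $E_A(N)<E_B(N)$ for $B\subsetneq A$. If $|v(x)|\le C(1+|x|)^{-2-\kappa}$ for some $\kappa>0$, then the discrete spectrum of the corner Hamiltonian $H_I(N)$ is finite.
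\end{theorem}

The two-particle theorems of \cite{EKP,RS} need no condition on the shape of $v$. From three particles on, some such condition is necessary.

\begin{theorem}\label{thm4}
There is a bounded potential $v$ with two wells, tending to $0$ at infinity and satisfying \textup{(B)} and \textup{(C)}, with the following properties. On the line the triple is bound, that is, $e_3<e_2<0$. On the half-line the discrete spectrum of $H_3$ is empty.
\end{theorem}

Two observations carry the proofs. The first is that a cluster can be attached to the wall by a function of the position of the \emph{second} closest particle. The $N$-body energy then collapses to a one-dimensional functional of the kind treated in \cite{EKP}, and we adapt the test function used there, which goes back to Lu and Pan \cite{LP}. Related localization effects at Neumann ends of cylinders are studied in \cite{CDN}.

The second is that two clusters can be joined by a pair wave function without any cost from the repulsion between non-neighbours. This follows from a Riccati comparison for single-well potentials, given in the Appendix. As a by-product we obtain
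\begin{equation}\label{sub}
e_{m+n}\le e_m+e_n+\varepsilon_0\qquad(m,n\ge1).
\end{equation}
Thus, under (A) and (B), a gas of finite molecules never minimizes the energy per particle. This competition is discussed in the physics literature \cite{KQT,LF}, and a variational argument in terms of distances between neighbours appears in \cite{LF}.

The treatment of the essential spectrum and of the finiteness of the discrete spectrum adapts the classical geometric method for $N$-body operators \cite{CFKS,S}. It is combined with the projection argument used in \cite{MT,EKP,RS}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Reductions by symmetries}\label{sec:red}

The operator $H_A$ acts on functions on $\Omega_A^N$ which are invariant under simultaneous translations in the directions $\alpha\notin A$. All integrals are taken over the convex cone
\[
X_A:=\Big\{x\in\Omega_A^N:\ \sum_j\mu_j^{-1}x_j^\alpha=0\text{ for }\alpha\notin A\Big\}.
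\]
Removing the centre of mass does not change the bottom of the spectrum. By moving compactly supported test functions away from the walls one sees that
\begin{equation}\label{mono}
E_A\le E_B\quad\text{for }B\subset A.
\end{equation}

Except in Subsection~\ref{sec:wall}, the particles are identical and $\mu_j=1$. They interact through an even pair potential $v$ on $\rz^d$ which is bounded below and tends to $0$ at infinity. Then $H=H_A$ is $-\Delta+V$ on $X_A$, and we use $H[u]$ for the energy integral also when $u$ lacks the permutation symmetry.

We use two standard identities. If $J_k$ are real Lipschitz functions with $\sum J_k^2=1$ on the support of $u$, then
\begin{equation}\label{ims}
H[u]=\sum_kH[J_ku]-\int\sum_k|\nabla J_k|^2|u|^2 .
\end{equation}
If $H\psi=E\psi$ and $g$ is real, bounded, Lipschitz and permutation invariant, then
\begin{equation}\label{gsr}
H[g\psi]-E\|g\psi\|^2=\int|\nabla g|^2|\psi|^2 .
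\end{equation}

For $d=1$ we have $w_N=E_{\{1\}}(N)$ and $e_N=E_\emptyset(N)$. In this case we may restrict wave functions to the sector $x_1<\dots<x_N$ and use the variables
\[
r_0=x_1,\qquad r_j=x_{j+1}-x_j\quad(1\le j\le N-1),
\]
each ranging over $\rz_+$. With $\partial_j=\partial/\partial r_j$ and $\partial_N:=0$, the kinetic energy is
\begin{equation}\label{kin}
\sum_{j=1}^N\|\partial_{j-1}u-\partial_ju\|^2 .
\end{equation}
On the line the variable $r_0$ is absent and $\partial_0:=0$. For bosons the symmetry leaves no boundary constraint. For fermions $u$ takes values in $(\cz^q)^{\otimes N}$, and for $1\le j\le N-1$ its trace on $r_j=0$ must be antisymmetric in the spins $j$ and $j+1$.

\subsection{Essential spectrum}

Fix $A$ and write $X=X_A$, $H=H_A$. A \emph{direction} is a unit vector $\omega=(\omega_1,\dots,\omega_N)\in\overline X$. It splits the particles into clusters, where $i$ and $j$ belong to the same cluster if $\omega_i=\omega_j$. A cluster $\mathcal C$ stays at the walls
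\[
A(\mathcal C):=\{\alpha\in A:\ \omega_j^\alpha=0\text{ for }j\in\mathcal C\}.
\]
Let $X_\omega$ be obtained from $X$ by dropping the constraints $x_j^\alpha>0$ for which $\omega_j^\alpha>0$. Let $H_\omega$ be the Hamiltonian on $X_\omega$ in which both the interaction and the permutation symmetry are kept only inside the clusters. After restoring the centre of mass the clusters separate, so
\begin{equation}\label{thr}
\Sigma_\omega:=\inf\sigma(H_\omega)=\sum_{\mathcal C}E_{A(\mathcal C)}\big(|\mathcal C|\big).
\end{equation}
This takes finitely many values. We put $\Sigma=\Sigma_A(N):=\min_\omega\Sigma_\omega$.

\begin{prop}\label{far}
Let $S$ be a closed, permutation invariant set of directions, and let $\lambda<\min_{\omega\in S}\Sigma_\omega$. There is $R>0$ such that $H[u]\ge\lambda\|u\|^2$ for all $u\in\cD[H]$ which vanish outside $\{|x|\ge R,\ x/|x|\in S\}$.
\end{prop}

\begin{proof}
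For each $\omega$ choose $\theta_\omega>0$, constant on permutation orbits, so small that the following holds in the cone $\big|x/|x|-\omega\big|\le2\theta_\omega$. The distances between different clusters, and the coordinates whose constraints were dropped, are all at least $c_\omega|x|$ with $c_\omega>0$. In particular, $X$ and $X_\omega$ coincide in this cone.

Cover $S$ by the caps of radius $\theta_\omega$ around a finite, permutation invariant family of directions. For these directions put
\[
\eta_\omega(x):=\big(2\theta_\omega-\big|x/|x|-\omega\big|\big)_+,\qquad J_\omega:=\eta_\omega\Big(\sum_{\omega'}\eta_{\omega'}^2\Big)^{-1/2}.
\]
Near the cone over $S$ we have $|\nabla J_\omega|\le C/|x|$. Each $J_\omega$ is invariant under permutations inside the clusters of $\omega$. Hence $J_\omega u$, extended by zero, belongs to $\cD[H_\omega]$. On its support the interaction between different clusters tends to $0$ uniformly as $R\to\infty$. The claim follows from \eqref{ims}.
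\end{proof}

\begin{prop}\label{hvz}
One has $\ess(H)=[\Sigma,\infty)$. Every eigenfunction $\psi$ with eigenvalue below $\Sigma$ satisfies $|x|\psi\in L^2(X)$.
\end{prop}

\begin{proof}
Let $\lambda<\Sigma$. Apply \eqref{ims} with a radial partition varying between $|x|=R$ and $|x|=2R$. For large $R$, Proposition~\ref{far} gives
\[
H[u]\ge(\lambda-CR^{-2})\|u\|^2-C'\int_{|x|<2R}|u|^2 .
\]
A singular Weyl sequence is bounded in $H^1(X)$ and tends weakly to zero. By Rellich's theorem the last integral tends to zero along it. Thus $\inf\ess(H)\ge\Sigma$.

Conversely, $H_\omega$ is invariant under translations along $\omega$, so $\sigma(H_\omega)=[\Sigma_\omega,\infty)$. Let $\lambda\ge\Sigma_\omega$ and $\epsilon>0$. Multiplying an approximate eigenfunction by a slowly varying radial cut-off, we find a normalized $f\in\cD[H_\omega]$, supported in some ball $|x|\le R$, such that
\[
\big|(H_\omega-\lambda)[f,w]\big|\le\epsilon\|w\|_{H^1}\quad\text{for all }w\in\cD[H_\omega].
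\]
Let $B_t$ be the ball of radius $R+1$ around $t\omega$, with $t$ large. In $B_t$ the cones $X$ and $X_\omega$ coincide, and the interaction between different clusters is at most $\epsilon$ in modulus. Moreover, $B_t$ is disjoint from its images under the permutations which do not fix $\omega$.

Therefore $f(\cdot-t\omega)$ extends by symmetry to a function $u\in\cD[H]$ supported in the union of these balls. It satisfies $\|u\|\ge1$ and $|(H-\lambda)[u,w]|\le C\epsilon\|w\|_{H^1}$ for $w\in\cD[H]$, where $C$ depends only on $N$. If $\lambda$ were in the resolvent set, the choice $w=(H-\lambda)^{-1}u$ would give a contradiction for small $\epsilon$. Hence $[\Sigma,\infty)\subset\sigma(H)$, and this half-line belongs to the essential spectrum.

Finally, let $H\psi=E\psi$ with $E<\lambda<\Sigma$, and take $g=\min\{(|x|-R)_+,T\}$ in \eqref{gsr}. Proposition~\ref{far} gives $(\lambda-E)\|g\psi\|^2\le\|\psi\|^2$. Now let $T\to\infty$.
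\end{proof}

\subsection{Attraction by a wall}\label{sec:wall}

Here we prove Theorem~\ref{thm2}, in the general setting \eqref{gen}. Write $E=E_A$, $H'=H_{A\cup\{\alpha\}}$, $\xi_k=x_k^\alpha$ and $D_k=\partial/\partial\xi_k$.

For almost every configuration, let $i$ and $j$ be the labels of the smallest and the second smallest of the $\xi_k$. Put
\[
s:=\xi_i,\qquad r:=\xi_j-\xi_i .
\]
The quantities $i,j,r,\psi,V$ are invariant under simultaneous translation in the direction $\alpha$. A configuration is determined by $s$ and its translate in $X_A$, and it lies on the correct side of the new wall exactly when $s>0$. Up to a constant Jacobian, which we suppress, we thus have $X_{A\cup\{\alpha\}}\simeq\rz_+\times X_A$. We write $\langle\cdot\rangle$ for the integral over $X_A$.

On the part of $X_A$ where $i=k$, use $r\in\rz_+$ as one coordinate. As the remaining ones, use the differences of the $\xi_l$ with $l\ne k$ and the coordinates in the other directions. Then $D_k\psi=-\partial_r\psi$. Integrating $|\psi|^2$ over the remaining coordinates gives a function $\rho_k\in W^{1,1}(\rz_+)$, which is in particular bounded. Set
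\[
\rho:=\sum_k\rho_k,\qquad\widetilde\rho:=\sum_k\mu_k\rho_k,\qquad F(r):=\int_0^r\rho .
\]
Thus $\rho$ is the probability density of $r$, and $\ell=\int_0^\infty r\rho\,\ud r$.

Let $\Phi$ be a real Lipschitz function on $\rz_+$ such that $\Phi$ and $\Phi'$ decay exponentially. Our test function is
\[
u:=\Phi(\xi_j)\,\psi=\Phi(s+r)\,\psi .
\]
The second smallest coordinate is a symmetric Lipschitz function of the configuration, so $u\in\cD[H']$. Put
\[
P(r):=\int_r^\infty\Phi^2,\qquad \mathcal E:=\sum_k\mu_k|\nabla_k\psi|^2+(V-E)|\psi|^2 .
\]
Integration over $s$ gives $\|u\|^2=\langle P(r)|\psi|^2\rangle=\int_0^\infty F\Phi^2$ and
\begin{equation}\label{w1}
(H'-E)[u]=\big\langle P(r)\mathcal E\big\rangle-\big\langle\Phi(r)^2\mu_j\re(\overline\psi D_j\psi)\big\rangle+\Big\langle\mu_j|\psi|^2\int_r^\infty\Phi'^2\Big\rangle .
\end{equation}
Now test the eigenvalue equation for $\psi$ with $P(r)\psi\in\cD[H_A]$. Since $P'=-\Phi^2$, this yields
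\[
\big\langle P(r)\mathcal E\big\rangle=\big\langle\Phi(r)^2\re\big(\overline\psi\,(\mu_jD_j-\mu_iD_i)\psi\big)\big\rangle .
\]
The terms containing $D_j$ cancel in \eqref{w1}. The term containing $D_i$ equals
\[
\frac12\int_0^\infty\widetilde\rho\,'\Phi^2=-\frac12\widetilde\rho(0)\Phi(0)^2-\int_0^\infty\widetilde\rho\,\Phi\Phi' .
\]
We arrive at the one-dimensional bound
\begin{equation}\label{w2}
(H'-E)[u]\le\int_0^\infty\big(\mu_+F\Phi'^2-\widetilde\rho\,\Phi\Phi'\big)\,\ud r .
\end{equation}

For $\tau,\epsilon>0$ choose
\[
b:=\frac{\widetilde\rho}{2\mu_+(F+\epsilon)},\qquad\Phi(r):=\exp\Big(-\tau r-\int_r^\infty b\Big).
\]
Then $\Phi'=(b-\tau)\Phi$. Since $0\le2b\le F'/(F+\epsilon)$, we also have
\[
\frac{F+\epsilon}{1+\epsilon}\,e^{-2\tau r}\le\Phi^2\le e^{-2\tau r}.
\]
Put $\eta:=(\mu_-/\mu_+)^2$ and $M(\tau):=\int_0^\infty\rho^2e^{-2\tau r}\ud r>0$. Replacing $F$ by $F+\epsilon$ in \eqref{w2}, we obtain
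\begin{align*}
(H'-E)[u]&\le\mu_+\int_0^\infty(F+\epsilon)\Phi^2(\tau^2-b^2)\,\ud r\\
&\le\mu_+\tau^2\|u\|^2+\mu_+\Big(\frac{\epsilon\tau}2-\frac{\eta M(\tau)}{4(1+\epsilon)}\Big).
\end{align*}
The last bracket is negative for small $\epsilon$, and $0<\|u\|^2\le1/(2\tau)$. Dividing by $\|u\|^2$ and letting $\epsilon\to0$ gives
\begin{equation}\label{w3}
E_{A\cup\{\alpha\}}-E\le\mu_+\Big(\tau^2-\frac{\eta\tau}2M(\tau)\Big).
\end{equation}
As $M(\tau)$ increases when $\tau$ decreases, the right-hand side is negative for small $\tau$. This proves the strict inequality.

To prove \eqref{univ} we may assume $\ell<\infty$. With $\lambda:=\tau+1/(2\ell)$, the Jensen and Cauchy--Schwarz inequalities give
\[
e^{-1-2\tau\ell}=e^{-2\lambda\ell}\le\Big(\int_0^\infty\rho\,e^{-\lambda r}\ud r\Big)^2\le\ell M(\tau).
\]
Taking $\tau=\eta/(14\ell)$ in \eqref{w3} and using $\eta\le1$, we find
\[
E_{A\cup\{\alpha\}}-E\le\frac{\mu_+\eta^2}{\ell^2}\Big(\frac1{196}-\frac{e^{-8/7}}{28}\Big)\le-\frac{\mu_+\eta^2}{200\,\ell^2}\,.
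\]
This completes the proof of Theorem~\ref{thm2}.

\subsection{Existence of discrete eigenvalues}\label{sec:ex}

Let $d=1$ and assume (A) and (B). Fix $0<\gamma<|\varepsilon_0|$. By Proposition~\ref{bond} there are $R>0$ and a real normalized $\varphi\in\cD[h]$ with $h[\varphi]\le-\gamma$ such that the bounded function
\[
G(s):=\int_0^\infty\varphi(r)^2\,v(r+s)\,\ud r
\]
satisfies
\begin{equation}\label{G}
G(s)\le v(r+s)\le0\quad\text{and}\quad v(r)\ge-\gamma/2\qquad\text{for all }s\ge0,\ r\ge R .
\end{equation}

We treat the half-line and the line together, in the variables $r_j$. Let $(H,E)$ be either $(H_N,w_N)$ or $(H_\emptyset(N),e_N)$. Fix $1\le k\le N-1$ and denote by $r'$ all variables other than $r_k$. The two clusters $\{1,\dots,k\}$ and $\{k+1,\dots,N\}$, without mutual interaction, are described by the operator
\[
K=H_k\otimes\eins+\eins\otimes H_\emptyset(N-k)\quad\text{or}\quad K=H_\emptyset(k)\otimes\eins+\eins\otimes H_\emptyset(N-k),
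\]
respectively. It acts on functions of $r'$. For $i\le k<j$ we have $x_j-x_i=r_k+s_{ij}(r')$ with $s_{ij}\ge0$. Put
\[
U(r'):=\sum_{\substack{i\le k<j\\(i,j)\ne(k,k+1)}}G\big(s_{ij}(r')\big)\le0 .
\]

\begin{prop}\label{cut}
One has $K+U\ge E+\gamma$. Moreover, if $u\in\cD[H]$ vanishes for $r_k\le R$, then
\begin{equation}\label{cut2}
H[u]\ge(E+\gamma/2)\|u\|^2 .
\end{equation}
\end{prop}

\begin{proof}
For $f\in\cD[K]$ consider $f(r')\varphi(r_k)$. Its potential energy is finite, because $G$ is finite and $v$ is bounded below. For fermions $\varphi(0)=0$, so the constraint on $r_k=0$ holds. Hence $f\varphi\in\cD[H]$. Expanding the terms $j=k$ and $j=k+1$ in \eqref{kin}, and using $2\int\varphi\varphi'=-\varphi(0)^2$, we get
\[
H[f\varphi]=(K+U)[f]+h[\varphi]\,\|f\|^2+\varphi(0)^2\re\int\overline f\,(\partial_{k-1}+\partial_{k+1})f .
\]
For each variable $r_j$ which is present, $2\re\int\overline f\,\partial_jf=-\|f|_{r_j=0}\|^2\le0$. Therefore
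\[
E\|f\|^2\le H[f\varphi]\le(K+U)[f]-\gamma\|f\|^2,
\]
which is the first claim.

Now let $u$ vanish for $r_k\le R$, and extend it by zero to $r_k\in\rz$. By \eqref{G}, the interaction between the two clusters is at least $U-\gamma/2$ on its support. On the half-line, let $z$ be the centre of mass of the second cluster. On the line, let $z$ be the difference of the two centres of mass. In both cases $z-r_k$ is a linear function of $r'$. In the variables $(r',z)$ the kinetic energy is that of $K$ plus a positive multiple of $\|\partial_zu\|^2$. Hence
\[
H[u]\ge\int_\rz(K+U)\big[u(\cdot,z)\big]\,\ud z-\frac\gamma2\|u\|^2\ge\Big(E+\frac\gamma2\Big)\|u\|^2 .\qedhere
\]
\end{proof}

Since $U\le0$ and $\gamma<|\varepsilon_0|$ is arbitrary, the first claim gives
\begin{equation}\label{bind}
e_N\le e_k+e_{N-k}+\varepsilon_0,\qquad w_N\le w_k+e_{N-k}+\varepsilon_0\qquad(1\le k\le N-1).
\end{equation}
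This proves \eqref{sub}. It also shows that merging two clusters which leave the wall strictly lowers the threshold \eqref{thr}. Thus Proposition~\ref{hvz} gives Theorem~\ref{thm1}(i).

On the line every direction has at least two clusters. So \eqref{bind} implies $e_N<\Sigma_\emptyset(N)$, and $e_N$ is a discrete eigenvalue of $H_\emptyset(N)$.

From now on take $\gamma=|\varepsilon_0|/2$. Let $\psi$ be a normalized ground state of $H$, in either geometry. Insert $g=\min\{(r_k-R)_+,T\}$ in \eqref{gsr}. We have $|\nabla g|^2\le2$, so \eqref{cut2} gives $\|g\psi\|^2\le4/\gamma$. Letting $T\to\infty$ we obtain
\begin{equation}\label{gap}
\int r_k|\psi|^2\le L:=R+2\gamma^{-1/2}\qquad(1\le k\le N-1),
\end{equation}
where $L$ is independent of $N$ and $k$. We apply this on the line with $k=1$. Theorem~\ref{thm2} then gives
\begin{equation}\label{ads}
w_N\le e_N-\frac1{200L^2}\,.
\end{equation}
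Together with \eqref{bind}, this proves Theorem~\ref{thm1}(ii) with
\[
\delta=\min\big\{|\varepsilon_0|,\,(200L^2)^{-1}\big\}.
\]

Finally, let $\psi$ be a normalized ground state of $H_N$ and $g=\min\{r_0,T\}$. The function $g\psi$ vanishes at the wall, so it extends by zero to a test function on the line. Hence $H_N[g\psi]\ge e_N\|g\psi\|^2$. By \eqref{gsr} and \eqref{ads} we get $\|r_0\psi\|^2\le1/\delta$. Since $x_j=r_0+\dots+r_{j-1}$, this and \eqref{gap} prove Theorem~\ref{thm1}(iii).

\subsection{Finiteness of the discrete spectrum}

We prove a criterion in dimension $d$, which will also serve for Theorem~\ref{thm3}. Let $H=H_I(N)$ and $\Sigma=\Sigma_I(N)$. For a direction $\omega$, let $k$ be the number of particles with $\omega_j=0$. We call $\omega$ \emph{simple} if either $k=0$ or $E_I(k)<\Sigma_I(k)$, and if the other $n=N-k$ particles form one cluster of one of two kinds:
\begin{enumerate}
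\item[(a)] $n=1$;
\item[(b)] $n\ge2$, the cluster moves along a coordinate axis $\alpha$, and
\[
E_{I\setminus\{\alpha\}}(n)<\Sigma_{I\setminus\{\alpha\}}(n).
\]
\end{enumerate}

\begin{prop}\label{fin}
Suppose that $v(x)\ge-C(1+|x|)^{-2-\kappa}$ with $\kappa>0$, and that every direction with $\Sigma_\omega=\Sigma$ is simple. Then $H$ has finitely many eigenvalues below $\Sigma$.
\end{prop}

\begin{proof}
We may assume $\kappa\le2$. To each direction with $\Sigma_\omega=\Sigma$ we attach a closed cone $Z$. In case (a) it is the $d$-dimensional orthant on which all particles except the escaping one are at the origin. In case (b) it is the ray through $\omega$. There are finitely many such cones, and distinct ones meet only at $0$.

For a given $Z$ write $x=y+z$, where $z$ is the orthogonal projection of $x$ on the span of $Z$. Let $K$ be the operator in the variable $y$ given by
\[
K=H_I(k)\quad\text{in case (a)},\qquad K=H_I(k)\otimes\eins+\eins\otimes H_{I\setminus\{\alpha\}}(n)\quad\text{in case (b)},
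\]
and let $Y$ be its configuration space. By assumption, $\Sigma=\inf\sigma(K)$ is an isolated eigenvalue of finite multiplicity. If $\Pi$ is the corresponding projection, then $K-\Sigma\ge\beta(\eins-\Pi)$ for some $\beta>0$.

For small $\theta>0$ the cones $\{x\in X_I:|y|\le2\theta|x|\}$ belonging to different $Z$ are disjoint. Up to boundary points, each of them coincides with the corresponding part of $Y\times Z$. In it the escaping particles are at distance at least $c|x|$ from the others.

Choose a smooth $\vartheta:[0,\infty)\to[0,\pi/2]$ equal to $0$ on $[0,\theta]$ and to $\pi/2$ on $[2\theta,\infty)$. Put
\[
J_Z:=\cos\vartheta\big(|y|/|x|\big),\qquad J_0:=\Big(1-\sum_ZJ_Z^2\Big)^{1/2}.
\]
Let $\chi_1^2+\chi_2^2=1$ be a radial partition with $\chi_2=0$ for $|x|\le R$, $\chi_1=0$ for $|x|\ge2R$, and gradients of order $1/R$. By \eqref{ims}, $(H-\Sigma)[u]$ is the sum of the quantities
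\begin{equation}\label{piece}
(H-\Sigma)[f]-\int W|f|^2\quad\text{for }f=\chi_1u,\ \chi_2J_0u,\ \chi_2J_Zu .
\end{equation}
Here $0\le W\le C|x|^{-2}\eins_{|x|\ge R}$, and for $|x|>2R$ the function $W$ vanishes wherever some $J_Z$ equals one. It suffices to show that each of these forms is non-negative on a subspace of finite codimension.

For $f=\chi_1u$ this holds because the Neumann Laplacian on the bounded convex set $X_I\cap\{|x|<2R\}$ has compact resolvent. For $f=\chi_2J_0u$, all directions in the support satisfy $\Sigma_\omega>\Sigma$. So \eqref{piece} is non-negative for large $R$ by Proposition~\ref{far}.

For $f=\chi_2J_Zu$, extended by zero to $Y\times Z$, the form \eqref{piece} is at least
\[
\int_Z(K-\Sigma)\big[f(\cdot,z)\big]\,\ud z+\|\nabla_zf\|^2-\int\widetilde W|f|^2,
\]
where
\[
\widetilde W:=C\,\eins_{|x|\ge R}\,|x|^{-2}\big(|x|^{-\kappa}+\eins_{|y|\ge\theta|z|}+\eins_{|x|\le2R}\big)
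\]
and $C$ is independent of $R$. As $\widetilde W\ge0$, we have
\[
\widetilde W\le2\Pi\widetilde W\Pi+2(\eins-\Pi)\widetilde W(\eins-\Pi).
\]
For large $R$ one has $2\|\widetilde W\|_\infty\le\beta$, so the second term is absorbed by $K-\Sigma$. By Proposition~\ref{hvz}, the functions in the range of $\Pi$ have finite second moments. Chebyshev's inequality gives $2\Pi\widetilde W\Pi\le C_R(1+|z|)^{-2-\kappa}\Pi$. Thus \eqref{piece} is bounded below by
\[
\|\nabla_z\Pi f\|^2-C_R\int(1+|z|)^{-2-\kappa}|\Pi f|^2 .
\]
The range of $\Pi$ is finite-dimensional. After even reflection in $z$ we are left with finitely many copies of $-\Delta-C_R(1+|z|)^{-2-\kappa}$ in $\rz^m$, where $m\in\{1,d\}$. It is classical that this operator has finitely many negative eigenvalues. (Outside a large ball the potential is dominated by the weight $(2|z|\ln|z|)^{-2}$, for which Hardy's inequality holds in every dimension.)
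\end{proof}

Now let $d=1$, assume (A)--(C), and let $\Sigma_\omega=\Sigma_N$. By \eqref{bind} exactly one cluster leaves the wall. Also $k\ne1$, since $w_1+e_{N-1}=e_{N-1}>e_N$. By Subsection~\ref{sec:ex}, every subsystem of at least two particles has a discrete ground state, both on the line and on the half-line. Hence $\omega$ is simple, and Proposition~\ref{fin} gives Theorem~\ref{thm1}(iv).

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

\subsection{Attracting bosons in an orthant}

Assume the hypotheses of Theorem~\ref{thm3}. We start with an elementary concavity property, which may well be known.

\begin{prop}\label{conc}
For every $A$ and $n\ge2$ one has
\[
E_A(n+1)\le2E_A(n)-E_A(n-1).
\]
\end{prop}

\begin{proof}
Let $Q_n$ be the energy form on $\Omega_A^n$, with the centre of mass included. The bosonic infimum of $Q_n$ equals its infimum without any symmetry \cite[Section~3.2]{LS}. Since $Q_n[|u|]\le Q_n[u]$ and $v$ is bounded, it is approached by normalized functions of the form $u=u_0+\epsilon e^{-|x|^2}$. Here $\epsilon>0$, and $u_0\ge0$ is smooth up to the boundary and has bounded support.

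Write $x=(x',y)$, where $y$ is the last particle. Put $g(x'):=\|u(x',\cdot)\|$ and $\phi:=u/g$. Then $\int\phi^2\,\ud y=1$ and $\int\phi\nabla_{x'}\phi\,\ud y=0$. Hence
\[
Q_n[u]=Q_{n-1}[g]+T,\qquad T:=\iint g^2\Big(|\nabla\phi|^2+\sum_{i<n}v(x_i-y)\phi^2\Big)\ud x'\,\ud y .
\]
We now duplicate the last particle. The function $\widehat u:=g(x')\phi(x',y)\phi(x',y')$ is normalized, and the same computation gives
\[
Q_{n+1}[\widehat u]=Q_{n-1}[g]+2T+\int v(y-y')\,\widehat u^{\,2}\le2Q_n[u]-Q_{n-1}[g].
\]
It remains to use $Q_{n-1}[g]\ge E_A(n-1)$ and to minimize over $u$.
\end{proof}

Put $a_n:=-E_A(n)\ge0$. This sequence is convex and $a_1=0$. Therefore
\begin{equation}\label{cvx}
a_l\le\frac{l-1}{n-1}\,a_n\qquad(1\le l\le n,\ n\ge2).
\end{equation}
We claim that, whenever $E_A(n)<0$,
\begin{equation}\label{claim}
E_A(n)<E_B(n)\ \text{ for all }B\subsetneq A,\qquad\text{and}\qquad E_A(n)<\Sigma_A(n).
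\end{equation}
We argue by induction on $|A|$. The first inequality is clear if $E_B(n)=0$. Otherwise $E_B(n)$ is an eigenvalue by the induction hypothesis, and the inequality follows from Theorem~\ref{thm2} and \eqref{mono}. This also settles the thresholds with one cluster. For a direction with at least two clusters, \eqref{mono} and \eqref{cvx} give
\[
\Sigma_\omega\ge-\sum_{\mathcal C}a_{|\mathcal C|}\ge-\frac{n-2}{n-1}\,a_n>E_A(n).
\]
This proves \eqref{claim}. Since $E_A(N)\le E_\emptyset(N)<0$, the first part of Theorem~\ref{thm3} follows.

For the finiteness let $A=I$, and note that $\Sigma\le E_\emptyset(N)<0$. Let $\Sigma_\omega=\Sigma$. If $\omega$ has one cluster, then by \eqref{claim} this cluster leaves exactly one wall, and $\omega$ is simple of kind (b).

If $\omega$ has $m\ge2$ clusters, then $N\ge3$, since otherwise $\Sigma_\omega=0$. The number $-a_{N-1}$ is itself a threshold, so
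\[
\Sigma=\Sigma_\omega\ge-\sum_{\mathcal C}a_{|\mathcal C|}\ge-\frac{N-m}{N-2}\,a_{N-1}\ge-a_{N-1}\ge\Sigma .
\]
Equality holds throughout. Thus $a_{N-1}>0$, $m=2$, and each cluster satisfies
\[
E_{A(\mathcal C)}(|\mathcal C|)=E_I(|\mathcal C|)=-\frac{|\mathcal C|-1}{N-2}\,a_{N-1}.
\]
By \eqref{claim}, a cluster of two or more particles must then stay at the corner. Only one cluster can do so, hence the other is a single particle, and $\omega$ is simple of kind (a). Proposition~\ref{fin} completes the proof of Theorem~\ref{thm3}.

\subsection{A triple which breaks up at the wall}

The potential has a narrow well and a wide one. A pair in the narrow well gains a fixed energy at the wall. A triple can only use the wide well, where it gains almost nothing.

Let $c_0:=101/300$. For parameters $a>4$ and $\Lambda>0$ put $b:=2a+1$, $R:=6(b+2)$ and
\[
v(r):=\begin{cases}-c_0,&2<r<a,\\-2\pi^2-1,&b<r<b+1,\\\Lambda\min\{1,R^2/r^2\},&\text{otherwise.}\end{cases}
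\]
Then (C) holds, and (B) holds with $\varepsilon_0\le-1$. The argument below applies to both statistics.

We first estimate $w_2$. Apply Theorem~\ref{thm2} to two spinless fermions whose potential is $0$ on $(0,1)$ and $+\infty$ beyond. Their energy on the line is $2\pi^2$ and $\ell=1/2$. So their energy on the half-line is at most $2\pi^2-1/50$. The form \eqref{kin} has constant coefficients, so we may shift the corresponding test functions by $b$ in the variable $r_1$. For all $a$ and $\Lambda$ this gives
\begin{equation}\label{ce1}
w_2\le-1-\tfrac1{50}<-3c_0 .
\end{equation}

Test functions supported in the triangle $\{r_1,r_2>2,\ r_1+r_2<a\}$ show that $e_3\le-3c_0+C(a-4)^{-2}$. We fix $a$ so large that $e_3<-1-1/200$ for all $\Lambda$.

On the other hand, $v\ge0$ beyond $R$. So $e_2$ is at least the lowest Neumann eigenvalue of $-2\,\ud^2/\ud r^2+v$ on $(0,R)$, which is negative. As $\Lambda\to\infty$, this eigenvalue converges to the lowest Dirichlet eigenvalue of the two wells, which is $-1$. Hence $e_3<e_2<0$ for large $\Lambda$.

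It remains to prove $H_3\ge w_2$ for large $\Lambda$. Indeed, $w_2$ is one of the thresholds \eqref{thr}, so Proposition~\ref{hvz} then gives $\sigma(H_3)=\ess(H_3)=[w_2,\infty)$.

Put $t:=r_1+r_2$, so that $V=v(r_1)+v(r_2)+v(t)$. Choose a Lipschitz partition $J_0^2+J_1^2+J_2^2=1$, built from functions of $t/R$ and $r_1/t$, such that
\begin{itemize}
\item $J_0$ is supported in $\{t\le R\}$;
\item $J_1$ is supported in $\{t\ge R/2,\ r_2\ge t/3\}$;
\item $J_2$ is supported in $\{t\ge R/2,\ r_1\ge t/3\}$.
\end{itemize}
The error in \eqref{ims} satisfies $W:=\sum|\nabla J_k|^2\le Ct^{-2}\eins_{t\ge R/2}$. For large $\Lambda$ we therefore have $W\le v(t)/2$ on $\{t\ge R/2\}$. We show that $(H_3-W)[J_ku]\ge w_2\|J_ku\|^2$ for each $k$.

On the support of $J_1$ we have $r_2\ge b+2$, so $V-W\ge v(r_1)$. For fixed $x_3$, the function $J_1u$ extends by zero to a test function for $H_2$. Dropping the kinetic energy of the third particle gives the claim. The same argument, with $x_1$ fixed, applies to $J_2$.

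On the support of $J_0$, suppose first that $r_1$, $r_2$ and $t$ all lie in the wells. If $r_1$ or $r_2$ were in the narrow well, we would have $t>b+2$, which is impossible. So $r_1,r_2<a$ and $t<b$. All three distances then lie in the wide well, and $V-W=-3c_0$. Otherwise $v=\Lambda$ at one of the three distances, and $V-W\ge\Lambda/2-4\pi^2-2\ge0$ for large $\Lambda$. In both cases $V-W\ge w_2$ by \eqref{ce1}. This proves Theorem~\ref{thm4}.

\appendix

\section{Some constructions for single-well potentials}

Throughout this section we assume (A) and (B). If $r_*>0$, we take $v(r_*)$ to be the smaller of the two one-sided limits; this does not change any operator. Let $a:=\inf\{r:v(r)<\infty\}$ be the radius of the hard core, possibly zero. Then $v$ is locally bounded on $(a,\infty)$.

Since $v\to0$ and $\varepsilon_0<0$, the operator $h$ has a normalized ground state $\psi_0\ge0$. It vanishes on $(0,a)$. On $(a,\infty)$ it has a locally Lipschitz derivative and solves
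\[
2\psi_0''=(v-\varepsilon_0)\psi_0 .
\]
By uniqueness for this equation, $\psi_0>0$ on $(a,\infty)$.

By (A), the set $\{v\le\varepsilon_0\}$ is a bounded interval. Its endpoints satisfy $a\le t_1\le r_*\le t_2$. In particular, $v\le0$ on $(t_1,\infty)$, and $v$ is non-decreasing on $(t_2,\infty)$.

\begin{prop}\label{uni}
There is $t_*\in[t_1,t_2]$ such that $\psi_0'\ge0$ on $(a,t_*)$ and $\psi_0'\le0$ on $(t_*,\infty)$.
\end{prop}

\begin{proof}
Let $a<t<t_1$. Test the eigenvalue equation with $\chi\psi_0$, where $\chi$ falls linearly from $1$ to $0$ on $[t,t+\epsilon]$ and is constant on either side. Letting $\epsilon\to0$ gives
\[
2\psi_0(t)\psi_0'(t)=\int_0^t\big(2\psi_0'^2+(v-\varepsilon_0)\psi_0^2\big)\ge0 .
\]
On $(t_1,t_2)$ the function $\psi_0$ is concave. On $(t_2,\infty)$ it is convex, positive and square integrable, hence decreasing. The claim follows.
\end{proof}

The next statement is where the single well is essential. The mean of $v$ in the state $\psi_0$ is clearly negative. We show that the mean of every shift $v(\cdot+s)$, $s\ge0$, is non-positive, even if the attraction beyond $t_*$ is discarded.

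\begin{prop}\label{shift}
For every $s\ge0$,
\[
\int_0^{(t_*-s)_+}\psi_0(r)^2\,v(r+s)\,\ud r\le0 .
\]
\end{prop}

\begin{proof}
We may assume $t_*-s>a$, since otherwise the integral vanishes. The function $p:=\psi_0'/\psi_0$ is non-negative on $(a,t_*)$, vanishes at $t_*$, and solves
\begin{equation}\label{ric}
2p'=v-\varepsilon_0-2p^2 .
\end{equation}
We first note that
\begin{equation}\label{alt}
v(t)\le v(r)\quad\text{or}\quad p(t)\le p(r)\qquad\text{whenever }a<r\le t<t_* .
\end{equation}
Indeed, if $r<t_1$, then either $t\le t_1$, where $v$ is non-increasing, or $v(t)\le\varepsilon_0<v(r)$. If $r\ge t_1$, then $p$ is non-increasing on $[r,t]$ by \eqref{ric}.

Consider the locally Lipschitz function
\[
m(r):=\min\{p(r),\,p(r+s)\},\qquad a<r\le t_*-s .
\]
It satisfies $0\le m\le p$ and $m(t_*-s)=0$. Almost everywhere on the set where $m(r)=p(r+s)$ we have $m'(r)=p'(r+s)$. On the complement $p(r)<p(r+s)$. There $m'=p'$ almost everywhere, and $v(r)\ge v(r+s)$ by \eqref{alt}. In both cases \eqref{ric} and $\varepsilon_0<0$ give
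\[
2m'(r)\ge v(r+s)-2m(r)^2 .
\]
Consequently,
\[
\big(2m\psi_0^2\big)'\ge\big(v(\cdot+s)-2m^2+4mp\big)\psi_0^2\ge v(\cdot+s)\,\psi_0^2 .
\]
Integrating over $(t,t_*-s)$ with $t>a$, we obtain
\[
\int_t^{t_*-s}\psi_0(r)^2\,v(r+s)\,\ud r\le-2m(t)\psi_0(t)^2\le0 .
\]
Since $v$ is bounded below, we may let $t\to a$.
\end{proof}

\begin{prop}\label{bond}
For every $0<\gamma<|\varepsilon_0|$ there are $R>0$ and a real normalized $\varphi\in\cD[h]$ with $h[\varphi]\le-\gamma$ for which \eqref{G} holds.
\end{prop}

\begin{proof}
For $T>t_2$, let $\chi$ equal $1$ on $(0,T)$, vanish beyond $T+1$, and be linear in between. Put $\varphi:=\chi\psi_0/\|\chi\psi_0\|$. We fix $T$ so large that $h[\varphi]\le-\gamma$.

By Proposition~\ref{shift}, the region $r+s<t_*$ gives a non-positive contribution to $G(s)$. So does the region $t_*<r+s<t_2$, where $v<0$. On $(t_2,\infty)$ the potential is non-decreasing and non-positive. Hence
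\[
G(s)\le v(T+1+s)\int_{(t_2-s)_+}^\infty\varphi^2 .
\]
For $s\ge t_2$ this reads $G(s)\le v(T+1+s)$. For $s<t_2$ it gives
\[
G(s)\le\beta\,v(T+1+t_2),\qquad\beta:=\int_{t_2}^\infty\varphi^2>0 .
\]
As $v$ increases to $0$, there is $R\ge T+1+t_2$ with
\[
v(R)\ge\max\big\{\beta\,v(T+1+t_2),\,-\gamma/2\big\}.
\]
This includes the case $v(T+1+t_2)=0$, in which $v$ vanishes from that point on. For $r\ge R$ and every $s\ge0$ we then have $G(s)\le v(r+s)\le0$ and $v(r)\ge-\gamma/2$, which is \eqref{G}.
\end{proof}

\end{document}
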